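\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\pair}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Nn}{\mathfrak{N}}
\newcommand{\XX}{\mathcal{X}^{0,1}_\Omega(\Mm)}
\newcommand{\PP}{\mathcal{P}^{0,1}_\Omega(\Mm)}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\ce}{\mathsf{ce}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
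\DeclareMathOperator{\supp}{supp}

\title[Boundary Currents and Corners]{Boundary currents of holomorphic functions on piecewise smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Boundary Values and Corners}
On a smoothly bounded domain, holomorphic functions of polynomial growth have distributions as boundary values, and these distributions are recognized by Cauchy-Riemann conditions (see \cite{straube}, and \cite{weinstock} for continuous data). Boundary values also exist on the generic edge of a wedge \cite{BER}. Using a method of Barrett \cite{barrett}, Chakrabarti and Shafikov \cite{CS1} constructed boundary values, in the form of $(0,1)$-currents, on all piecewise smooth domains with generic corners. They identified the currents that occur when the domain is smooth or is a product of smooth domains. For products their answer consists of three conditions: an orthogonality relation, the existence of face distributions, and a ``canonicality'' of these distributions.

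Two matters are raised in their subsequent note \cite{CS2}. The first is stated there as an open problem: on an arbitrary domain with generic corners, what has to be added to the first two conditions in order to obtain a boundary value? The second is whether genericity is needed. They show that boundary values can fail to exist on a square, and announce that they fail on every piecewise smooth domain with non-generic corners.

We show that in the first problem nothing has to be added. As for the second, genericity is not necessary, even for an intersection of three ellipsoids in $\cx^2$. We find a weaker condition on the corners under which boundary values exist and can be completely described, and we prove that on pseudoconvex domains in $\cx^n$ this condition is also necessary.

\subsection{Main Results}
Let $\Mm$ be a connected complex manifold of dimension $n$, countable at infinity and equipped with a Riemannian metric. Consider a domain with non-empty boundary
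\[
\Omega=\Omega_1\cap\dots\cap\Omega_N\Subset\Mm,
\]
where $\Omega_j=\{r_j<0\}$ has $\Cc^\infty$ boundary and defining function $r_j$. For $p\in\partial\Omega$ put $S(p)=\{j: r_j(p)=0\}$. We call $\Omega$ \emph{piecewise smooth} if at each $p\in\partial\Omega$ the forms $dr_j(p)$, $j\in S(p)$, are independent over $\rl$, and we always assume this. The point $p$ is \emph{generic} if the forms $\partial r_j(p)$, $j\in S(p)$, are independent over $\cx$, and $\Omega$ has \emph{generic corners} if all its boundary points are generic. The sets $F_j=\partial\Omega\cap\partial\Omega_j$ are the \emph{faces} of $\Omega$.

Write $d(z)$ for the distance from $z$ to $\partial\Omega$. Let $\Aa^{-k}(\Omega)$ be the Banach space of holomorphic functions with $\norm{f}_{-k}=\sup_\Omega d^k\abs{f}<\infty$, and let $\Aa^{-\infty}(\Omega)$ be the inductive limit of these spaces. When the corners are generic, the boundary current $\bc f\in\Dd'_{0,1}(\Mm)$ of $f\in\Aa^{-\infty}(\Omega)$ is determined in \cite{CS1} by
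\begin{equation}\label{eq-trans}
\pair{\bc f}{\psi}=\lim_{\e\downarrow0}\int_{\partial\Omega}f_\e\,\psi,\qquad f_\e(z)=f(z-\e v).
\end{equation}
Here $\psi$ is an $(n,n-1)$ test form supported in a coordinate chart, and $v$ is a constant vector which is \emph{outward} in the chart, i.e., $dr_j(v)>0$ on $F_j$ for each $j$.

Let $\XX$ be the space of currents $\gamma\in\Dd'_{0,1}(\Mm)$ with the following two properties, which are the first two conditions of \cite{CS1}.
\begin{enumerate}
\item \emph{The Weinstock condition:} $\pair{\gamma}{\omega}=0$ for each $\omega\in\Dd^{n,n-1}(\Mm)$ such that $\dbar\omega=0$ on $\Ob$.
\item \emph{Facewise structure:} $\gamma=\sum_j(\iota^j_*\alpha_j)^{0,1}$, where $\iota^j:\partial\Omega_j\to\Mm$ is the inclusion and $\alpha_j$ is a distribution on $\partial\Omega_j$ supported in $F_j$.
\end{enumerate}
All spaces of currents carry the topology induced by the strong dual topology. Our first result solves the problem of \cite{CS2}.

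\begin{thm}\label{thm-generic}
If $\Omega\Subset\Mm$ has generic corners, then $\bc:\Aa^{-\infty}(\Omega)\to\XX$ is an isomorphism of topological vector spaces.
\end{thm}

This extends Theorems 1.2 and 1.4 of \cite{CS1}. Applied to a product, it shows that canonicality follows from the other two conditions. It also gives a Bochner-Hartogs theorem.

\begin{cor}\label{cor-bh}
Let $\Mm$ be a Stein manifold with $n\geq2$, and let $\Omega\Subset\Mm$ have generic corners, with $\Mm\setminus\Ob$ connected. Then each $\dbar$-closed $(0,1)$-current with facewise structure equals $\bc f$ for a unique $f\in\Aa^{-\infty}(\Omega)$.
\end{cor}

We now go beyond generic corners. Call $p\in\partial\Omega$ \emph{characteristic} if there are complex numbers $c_j$, not all zero, such that
\begin{equation}\label{eq-char}
\sum_{j\in S(p)}c_j\,\partial r_j(p)=0\qquad\text{and}\qquad \re c_j\geq0\ \text{ for all } j\in S(p).
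\end{equation}
If there is no such point, we say that $\Omega$ has \emph{noncharacteristic corners}. Generic points are noncharacteristic. The converse holds where only two faces meet, since any two complex numbers can be rotated into the closed right half-plane. It fails where three faces meet (Section~\ref{sec-ex}).

Boundary values can be defined without coordinates as follows. An \emph{exhaustion} of $\Omega$ is a sequence of open sets
\[
\Omega^\nu=\{r_1^\nu<0,\dots,r_N^\nu<0\}\Subset\Omega,\qquad r_j^\nu\to r_j\ \text{ in }\Cc^\infty(\Mm).
\]
For instance, one can take $r_j^\nu=r_j+1/\nu$. For large $\nu$ the set $\Omega^\nu$ is piecewise smooth. We say that $f$ \emph{has a boundary current} if
\begin{equation}\label{eq-exh}
\pair{\bc f}{\psi}=\lim_{\nu\to\infty}\int_{\partial\Omega^\nu}f\psi
\end{equation}
exists for every exhaustion and every $\psi\in\Dd^{n,n-1}(\Mm)$. The limit is then the same for all exhaustions. Below, $W^{-s}$ is the $L^2$-Sobolev space, and $W^{-s}(\Omega)$ consists of the restrictions to $\Omega$ of elements of $W^{-s}_{\rm loc}(\Mm)$.

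\begin{thm}\label{thm-exist}
Let $\Omega\Subset\Mm$ have noncharacteristic corners, and let $f\in\Aa^{-k}(\Omega)$.
\begin{enumerate}
\item[(a)] The function $f$ has a boundary current, which is also given by \eqref{eq-trans}. The limit in \eqref{eq-trans} exists even for $\psi$ of class $\Cc^{k+3}$.
\item[(b)] For each real $s\geq0$, we have $f\in W^{-s}(\Omega)$ if and only if $\bc f\in W^{-s-1}_{\rm loc}(\Mm)$.
\end{enumerate}
\end{thm}

In this generality a third condition is really needed to describe the range. Fix $\kappa\in\Cc_c^\infty(\rl)$ equal to $1$ near $0$, and set
\[
\theta_\delta=\prod_{i<j}\bigl(1-\kappa(r_i/\delta)\kappa(r_j/\delta)\bigr).
\]
This function vanishes near every point where two faces meet. Let $\PP$ consist of those $\gamma\in\XX$ which are \emph{principal values}, meaning that $\theta_\delta\gamma\to\gamma$ weakly as $\delta\downarrow0$.

\begin{thm}\label{thm-range}
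If $\Omega\Subset\Mm$ has noncharacteristic corners, then $\bc:\Aa^{-\infty}(\Omega)\to\PP$ is an isomorphism of topological vector spaces.
\end{thm}

The hypothesis on the corners is the exact one for pseudoconvex domains.

\begin{thm}\label{thm-nec}
Let $\Omega\Subset\cx^n$ be piecewise smooth and pseudoconvex. Every $f\in\Aa^{-\infty}(\Omega)$ has a boundary current if and only if $\Omega$ has noncharacteristic corners.
\end{thm}

Theorem~\ref{thm-nec} refers to the definition \eqref{eq-exh}. For the translations \eqref{eq-trans} we prove the following.

\begin{thm}\label{thm-trans}
Let $\Omega\Subset\cx^n$ be piecewise smooth and pseudoconvex, let $p$ be characteristic, let $v$ be outward at $p$, and let $U$ be a small ball centered at $p$. Then $\int_{\partial\Omega}f_\e\psi$ is unbounded as $\e\downarrow0$
\begin{enumerate}
\item[(a)] for some $f\in\Aa^{-\infty}(\Omega)$ and some $\psi\in\Dd^{n,n-1}(U)$, if the faces through $p$ are strictly pseudoconvex at $p$;
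\item[(b)] in all cases, and for each $k\geq15n$, for some $f\in\Aa^{-k}(\Omega)$ and some $\psi$ of class $\Cc^{2k-29n}$ with compact support in $U$.
\end{enumerate}
\end{thm}

So if \eqref{eq-trans} is taken as the definition, our condition is necessary and sufficient for existence when the faces are strictly pseudoconvex. On all pseudoconvex domains it is necessary and sufficient for existence with the finite orders given by Theorem~\ref{thm-exist}(a). We have not been able to decide whether the form $\psi$ in Theorem~\ref{thm-trans}(b) can always be chosen of class $\Cc^\infty$.

\section{Construction and properties of boundary currents}

\subsection{Notation}\label{sec-not}
We write $[\Omega]$ for the characteristic function of $\Omega$, viewed as a $0$-current. For a $0$-current $u$ we have $\pair{\dbar u}{\psi}=-\pair{u}{\dbar\psi}$. In coordinates which include $r_j$, the solutions of $r_ja=0$ are the tensor products of $\delta(r_j)$ with distributions on $\partial\Omega_j$. Hence $\gamma$ has facewise structure exactly when there are distributions $a_j$ on $\Mm$ with
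\begin{equation}\label{eq-face}
\gamma=\sum_ja_j\,\dbar r_j,\qquad r_ja_j=0,\qquad\supp a_j\subset F_j.
\end{equation}

When working near $p\in\partial\Omega$, we number the faces so that $S(p)=\{1,\dots,m\}$, and put $D=2n-m$. We use holomorphic coordinates $z$ centered at $p$, with the Euclidean metric and volume form $dV$, and write $\partial_a=\partial/\partial z_a$. We choose real linear functions $x=(x_1,\dots,x_D)$ which together with $r=(r_1,\dots,r_m)$ form a coordinate system near the closure of a small ball $U$ centered at $p$. The other $r_j$ are negative on $\overline U$, and $d$ is comparable to $\min_{j\leq m}\abs{r_j}$ on $\Omega\cap U$. We put $\Sigma=\{r=0\}\cap U$ and $V_j=\partial/\partial r_j$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Noncharacteristic points}
Let $J$ be the complex structure. The next lemma is a form of Gordan's alternative.

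\begin{lem}\label{lem-gordan}
The point $p$ is noncharacteristic if and only if there is a real tangent vector $Y$ at $p$ such that $dr_j(Y)>0$ and $dr_j(JY)=0$ for $j\leq m$.
\end{lem}

\begin{proof}
The condition on $Y$ says that each $\partial r_j(Y)$ is real and positive. Given such a $Y$, evaluating \eqref{eq-char} on it shows that all $\re c_j$ vanish. Then $\sum(\im c_j)\,dr_j(p)=0$, so all $c_j$ vanish.

Suppose there is no such $Y$. The vectors $(\partial r_j(Y))_{j\leq m}$ form a complex subspace $H\subset\cx^m$, and $H\cap\rl^m$ misses the open positive orthant. By separation, $H\cap\rl^m$ is orthogonal to some $\mu\in\rl^m\setminus\{0\}$ with nonnegative entries. The functional $w\mapsto\mu\cdot\re w$ on $H$ vanishes whenever $\im w=0$, so it equals $b\cdot\im w$ for some $b\in\rl^m$. With $c_j=\mu_j+ib_j$ we get $\re\sum c_jw_j=0$ on $H$. Since $H$ is complex, \eqref{eq-char} follows.
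\end{proof}

Let $p$ be noncharacteristic. We extend the vector $JY$ to a field $X$ with constant coefficients in the coordinates $(r,x)$, and extend $Y$ as $-JX$. After shrinking $U$,
\begin{equation}\label{eq-XY}
Xr_j=0,\quad Yr_j>0\quad\text{on }\overline U,\qquad\text{and}\qquad Yf=-iXf\quad\text{for holomorphic }f.
\end{equation}

\subsection{The basic estimate}
We trade inward derivatives for tangential ones and integrate along the inward flow. For wedges this is the method of \cite[Chapter VII]{BER}. On smooth domains it is used, with a single tangential field, by Herbig, McNeal and Straube \cite{HMS}. By \eqref{eq-XY}, one field serves for all the faces through $p$.

\begin{prop}\label{prop-est}
Let $p$ be noncharacteristic. There are a ball $U'\Subset U$ centered at $p$ and constants $c_0,h_0\in(0,1)$ for which the following holds. Let $q,q'\in[1,\infty]$ be conjugate exponents, let $f$ be bounded and holomorphic on $\Omega\cap U$, and let $E(\tau)$ be the $L^q$ norm of $f$ on $\{z\in\Omega\cap U:d(z)>\tau\}$. Then for $l\geq1$, $0<h\leq h_0$ and $\phi\in\Cc_c^\infty(U')$,
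\begin{equation}\label{eq-est}
\abs{\int_\Omega f\phi\,dV}\leq C_l\,\abs{\phi}_l\int_0^1\sigma^{l-1}E(c_0\sigma h)\,d\sigma,
\end{equation}
where $\abs{\phi}_l=\sum_{i=0}^lh^i\norm{X^i\phi}_{L^{q'}(\Omega)}$. Given an exhaustion, the same estimate holds on $\Omega^\nu$ for large $\nu$, with constants independent of $\nu$, if $X$ and $d$ are replaced by the corresponding objects $X^\nu$ and $d^\nu$.
\end{prop}

\begin{proof}
Let $\Phi_t$ be the flow of $-Y$. Choose $U',c_0,h_0$ so that for $0<t\leq h_0$ the $c_0t$-neighborhood of $\Phi_t(\Omega\cap U')$ lies in $\{z\in\Omega\cap U:d(z)>c_0t\}$. The vector $X(\Phi_tz)-d\Phi_t(X(z))$ is smooth in $(z,t)$ and vanishes at $t=0$. Therefore \eqref{eq-XY} gives
\begin{equation}\label{eq-flow}
\frac{\partial}{\partial t}(f\circ\Phi_t)=iX(f\circ\Phi_t)+t\sum_{a=1}^nb_a(z,t)\,(\partial_af)\circ\Phi_t,
\end{equation}
with smooth functions $b_a$ independent of $f$. For $0<t\leq h$ define
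\[
P_l(f,t)=\sup\left\{\abs{\int_\Omega(f\circ\Phi_t)\phi\,dV}:\ \phi\in\Cc_c^\infty(U'),\ \abs{\phi}_l\leq1\right\}.
\]
This makes sense for any holomorphic function on $\Omega\cap U$, bounded or not. As $X$ is tangent to the faces, it can be integrated by parts with no boundary term. Its transpose satisfies $\abs{X^*\phi}_l\leq Ch^{-1}\abs{\phi}_{l+1}$, and also $\abs{b_a\phi}_l\leq C\abs{\phi}_l$. Pairing \eqref{eq-flow} with $\phi$ and integrating from $t$ to $h$, we find
\begin{equation}\label{eq-rec}
P_{l+1}(f,t)\leq P_0(f,h)+\frac Ch\int_t^h\Bigl(P_l(f,\tau)+\tau\sum_aP_l(\partial_af,\tau)\Bigr)d\tau.
\end{equation}
Put $M_0(t)=E(c_0t)$, and for $l\geq1$ put
\[
M_l(t)=E(c_0h)+h^{-l}\int_t^h\tau^{l-1}E(c_0\tau)\,d\tau.
\]
We claim that $t^{\abs\alpha}P_l(\partial^\alpha f,t)\leq C_{l,\alpha}M_l(t)$ for all multi-indices $\alpha$. For $l=0$ this follows from H\"older's inequality and the Cauchy estimates. If it holds for $l$, apply \eqref{eq-rec} to $\partial^\alpha f$, multiply by $t^{\abs\alpha}$, and use $t\leq\tau\leq h$. The result is at most
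\[
CE(c_0h)+\frac Ch\int_t^hM_l(\tau)\,d\tau\leq CM_{l+1}(t),
\]
which proves the claim. Now take $\alpha=0$ and let $t\to0$. This gives \eqref{eq-est}, because $E$ is nonincreasing and so the term $E(c_0h)$ is dominated by the integral.

For $\Omega^\nu$, let $X^\nu$ have the same coefficients as $X$ in the coordinates $(r^\nu,x)$. Then $X^\nu\to X$ in $\Cc^\infty$, so all the choices above can be made uniformly for large $\nu$.
\end{proof}

Take $q=\infty$, $h=h_0$ and $l=k+1$. If $f$ is bounded and $\abs f\leq Ad^{-k}$, we obtain
\begin{equation}\label{eq-sup}
\abs{\int_\Omega f\phi\,dV}\leq C_kA\sum_{i=0}^{k+1}\norm{X^i\phi}_{L^1(\Omega)},
\end{equation}
and likewise on $\Omega^\nu$.

\subsection{Proof of Theorem~\ref{thm-exist}}
(a) Let $p\in\partial\Omega$, and let $v$ be outward on a neighborhood of $\overline U$. On $\Omega\cap U$ we have $d(z-\e v)\geq c\,(d(z)+\e)$ for small $\e$. Hence $f_\e$ is smooth up to the boundary there, and by the Cauchy estimates
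\[
\abs{f_\e}\leq C\norm f_{-k}d^{-k},\qquad\abs{f-f_\e}\leq C\e\norm f_{-k}d^{-k-1}.
\]
Note that $d^\nu\leq d$ on $\Omega^\nu$. We apply \eqref{eq-sup}, with $k+1$ in place of $k$, to $f_\e-f_{\e'}$ on $\Omega$ and to $f-f_\e$ on $\Omega^\nu$. For $\phi$ supported in $U'$ this gives
\begin{align*}
\abs{\int_\Omega(f_\e-f_{\e'})\phi\,dV}&\leq C(\e+\e')\norm f_{-k}\norm\phi_{\Cc^{k+2}},\\
\abs{\int_{\Omega^\nu}(f-f_\e)\phi\,dV}&\leq C\e\norm f_{-k}\norm\phi_{\Cc^{k+2}}.
\end{align*}
By approximation, these hold for $\phi$ of class $\Cc^{k+2}$. For fixed $\e$ we have $\int_{\Omega^\nu}f_\e\phi\,dV\to\int_\Omega f_\e\phi\,dV$. Therefore the limits
\[
\lim_{\nu\to\infty}\int_{\Omega^\nu}f\phi\,dV\qquad\text{and}\qquad\lim_{\e\downarrow0}\int_\Omega f_\e\phi\,dV
\]
exist and are equal. By a partition of unity, $\ce f=\lim_\nu f[\Omega^\nu]$ is a distribution on $\Mm$, independent of the exhaustion. It is supported in $\Ob$ and equals $f$ on $\Omega$. For generic corners it is the \emph{canonical extension} of \cite{CS1}. Applying \eqref{eq-sup} to $f_\e$ we also get
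\begin{equation}\label{eq-ce}
\abs{\pair{\ce f}{\phi\,dV}}\leq C_k\norm f_{-k}\sum_{i=0}^{k+1}\norm{X^i\phi}_{L^1(\Omega)},\qquad\phi\in\Cc_c^\infty(U'),
\end{equation}
so $\ce$ is continuous on $\Aa^{-\infty}(\Omega)$. Stokes' theorem now yields (a), with
\[
\bc f=-\dbar\,\ce f.
\]

(b) Since $\dbar$ is elliptic on functions, $\bc f\in W^{-s-1}_{\rm loc}$ if and only if $\ce f\in W^{-s}_{\rm loc}$, and then $f\in W^{-s}(\Omega)$. It remains to show that $f\in W^{-s}(\Omega)$ implies $\ce f\in W^{-s}_{\rm loc}$. For $s=0$ we have $\ce f=f[\Omega]$. Let $s>0$, and let $u\in W^{-s}(\cx^n)$ agree with $f$ on the part of $\Omega$ near $\overline U$. Take $q=2$ in the definition of $E$. If $\zeta_\tau$ is a radial mollifier of radius $\tau$, the mean value property gives $E(\tau)\leq\norm{u*\zeta_\tau}_{L^2}$ for $\tau\leq\tau_0$, say. By Plancherel's theorem,
\[
B^2:=\int_0^{\tau_0}\tau^{2s-1}E(\tau)^2\,d\tau\leq C\norm u_{W^{-s}}^2.
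\]
Fix $\chi\in\Cc_c^\infty(U')$ equal to $1$ near $p$, and let $\phi$ be a test function supported where $\chi=1$. Take its Littlewood-Paley decomposition $\phi=\sum_{j\geq0}\phi_j$. Fix an integer $l>s$ and put $h_j=2^{-j}\min(h_0,\tau_0)$. Apply \eqref{eq-est} on $\Omega^\nu$ to $\chi\phi_j$ with $h=h_j$. Bernstein's inequality gives $\abs{\chi\phi_j}_l\leq C\norm{\phi_j}_{L^2}$, and the function $E$ of $\Omega^\nu$ is at most that of $\Omega$. Summing over $j$ with the Cauchy-Schwarz inequality,
\[
\abs{\int_{\Omega^\nu}f\phi\,dV}\leq C\norm\phi_{W^s}\int_0^1\sigma^{l-1}\Bigl(\sum_jh_j^{2s}E(c_0\sigma h_j)^2\Bigr)^{1/2}d\sigma.
\]
As $E$ is nonincreasing, the last sum is at most $C\sigma^{-2s}B^2$. The right side is thus at most $CB\norm\phi_{W^s}$, and we let $\nu\to\infty$.\qed

\subsection{Behavior along faces and corners}
\begin{prop}\label{prop-target}
If $\Omega$ has noncharacteristic corners and $f\in\Aa^{-\infty}(\Omega)$, then $\bc f$ has facewise structure and $\theta_\delta\,\bc f\to\bc f$ weakly.
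\end{prop}

\begin{proof}
By a partition of unity, both statements are local. Near $p$, the measure $\sigma_j=-V_j[\Omega]$ is supported in $F_j$ and satisfies $r_j\sigma_j=0$. We have $-\dbar(f_\e[\Omega])=\sum_jf_\e\sigma_j\,\dbar r_j$, and
\[
f_\e\sigma_j=\sum_a(V_jz_a)\,(\partial_af)_\e[\Omega]-V_j\bigl(f_\e[\Omega]\bigr).
\]
The proof of Theorem~\ref{thm-exist}(a) is local, so it applies to $\partial_af$ as well as to $f$. Hence $f_\e\sigma_j$ converges to a distribution $a_j$, and \eqref{eq-face} holds for $\bc f$ near $p$.

Next let $\psi\in\Dd^{n,n-1}(U')$, and write $\dbar((1-\theta_\delta)\psi)=\phi_\delta\,dV$. The support of $\phi_\delta$ lies where two of the $\abs{r_j}$ are at most $C\delta$, so it has volume $O(\delta^2)$. On $U$ and for small $\delta$, the function $\theta_\delta$ is a fixed function of $r/\delta$ with bounded derivatives. Since $Xr_j=0$, we get $X^i\phi_\delta=O(\delta^{-1})$ for every $i$. By \eqref{eq-ce},
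\[
\pair{(1-\theta_\delta)\,\bc f}{\psi}=\pair{\ce f}{\phi_\delta\,dV}=O(\delta).\qedhere
\]
\end{proof}

\section{Holomorphic extension of currents}

\subsection{The Weinstock condition}
The first lemma is obtained as in the treatment of smooth domains in \cite[Section 3]{CS1}.

\begin{lem}\label{lem-wein}
A $(0,1)$-current $\gamma$ satisfies the Weinstock condition if and only if $\gamma=-\dbar u$ for a distribution $u$ supported in $\Ob$. This $u$ is unique.
\end{lem}

\begin{proof}
Let $u$ be supported in $\Ob$. If $\dbar\omega=0$ on $\Ob$, then $\dbar\omega$ vanishes there to infinite order, so $\pair{u}{\dbar\omega}=0$. Thus $-\dbar u$ satisfies the condition. If $\dbar u=0$, then $u=0$ by the identity theorem.

Conversely, let $\gamma$ satisfy the condition. Then $\supp\gamma\subset\Ob$. The non-empty set $\Mm\setminus\Ob$ has finitely many components. Remove one point from each, and call the resulting connected noncompact manifold $\Nn$. On such a manifold, by a theorem of Malgrange \cite{malgrange}, $\dbar$ maps the Fr\'echet space of smooth $(n,n-1)$-forms onto that of smooth $(n,n)$-forms. The formula $\pair{u}{\dbar\omega}=\pair\gamma\omega$ therefore defines a linear functional on the latter space, which is continuous by the open mapping theorem. So $u$ is a compactly supported distribution on $\Nn$ with $\dbar u=-\gamma$. It is holomorphic off $\Ob$ and vanishes near each deleted point. Hence it is supported in $\Ob$.
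\end{proof}

\subsection{Distributions carried by the boundary}
The next lemma is the reason why no third condition appears in Theorem~\ref{thm-generic}.

\begin{lem}\label{lem-unique}
Let $w$ be a distribution supported in $\partial\Omega$ such that $\dbar w$ has facewise structure. Then $w$ vanishes near every generic point.
\end{lem}

\begin{proof}
Near a generic point $p$ there are vector fields $T_1,\dots,T_m$ of type $(0,1)$ with $T_jr_i=\delta_{ij}$ for $i,j\leq m$. Write $\dbar w$ as in \eqref{eq-face}. Near $p$ only the terms with $j\leq m$ are present, so $T_jw=a_j$. Thus $r_jT_jw=0$.

Near $p$, the distribution $w$ has finite order and is supported in $\{r_1\cdots r_m=0\}$. It follows that $r^\beta w=0$ there for some multi-index $\beta$. Choose $\beta$ of least length. If some $\beta_j\geq1$, then, with $e_j$ the $j$-th unit vector,
\[
0=T_j(r^\beta w)=\beta_j\,r^{\beta-e_j}w+r^\beta T_jw=\beta_j\,r^{\beta-e_j}w,
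\]
contrary to the choice of $\beta$. Hence $\beta=0$, that is, $w=0$ near $p$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-generic} and~\ref{thm-range}}
By Proposition~\ref{prop-target} and Lemma~\ref{lem-wein}, $\bc$ is a continuous injection of $\Aa^{-\infty}(\Omega)$ into $\PP\subset\XX$.

Let $\gamma\in\XX$, and let $u$ be given by Lemma~\ref{lem-wein}. Then $f=u|_\Omega$ is holomorphic. Suppose that $\abs{\pair u\phi}\leq A\norm\phi_{\Cc^l}$ for all test forms $\phi$. Testing on radial bump functions of radius comparable to $d(z)$, as in \cite[Proposition 2.1]{CS1}, we get
\begin{equation}\label{eq-growth}
\norm f_{-l-2n}\leq CA.
\end{equation}
So $f\in\Aa^{-\infty}(\Omega)$. The distribution $w=u-\ce f$ is supported in $\partial\Omega$, and $\dbar w=\bc f-\gamma$ has facewise structure. If the corners are generic, Lemma~\ref{lem-unique} gives $w=0$, and so $\gamma=\bc f$.

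If the corners are only noncharacteristic, assume that $\gamma\in\PP$. A point lying on just one face is generic. By Lemma~\ref{lem-unique}, $w$ is therefore supported where two faces meet, and $\theta_\delta\dbar w=0$. Both $\gamma$ and $\bc f$ are principal values, so letting $\delta\downarrow0$ gives $\gamma=\bc f$.

It remains to see that $\gamma\mapsto f$ is continuous. Let $\mathcal E$ be the space of distributions supported in $\Ob$ and holomorphic in $\Omega$. Let $\mathcal W$ be the space of $(0,1)$-currents supported in $\partial\Omega$ which satisfy the Weinstock condition. Both are closed subspaces of strong duals of Fr\'echet-Schwartz spaces, so they are DFS spaces. Such spaces are bornological, and a continuous linear bijection between them is an isomorphism (see \cite[Appendix A]{morimoto}). By Lemma~\ref{lem-wein}, $-\dbar:\mathcal E\to\mathcal W$ is thus an isomorphism. On a bounded subset of $\mathcal E$ the numbers $l$ and $A$ above can be chosen uniformly. By \eqref{eq-growth}, the restriction map $\mathcal E\to\Aa^{-\infty}(\Omega)$ is bounded, hence continuous.\qed

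\begin{proof}[Proof of Corollary~\ref{cor-bh}]
On a Stein manifold of dimension at least two, the compactly supported Dolbeault cohomology of bidegree $(0,1)$ vanishes \cite{serre}. So the given current is $-\dbar u$ for a compactly supported distribution $u$. On the connected set $\Mm\setminus\Ob$, the distribution $u$ is holomorphic and vanishes outside a compact set, so it is zero. Now apply Lemma~\ref{lem-wein} and Theorem~\ref{thm-generic}.
\end{proof}

\section{Characteristic corners}
In this section $\Omega\Subset\cx^n$ is pseudoconvex and $p=0$ is characteristic. We keep the notation of Section~\ref{sec-not}. Since $m\geq2$, we have $D\leq2n-2$. We shall contradict the uniform boundedness principle by means of functions with a complex phase, in the manner of H\"ormander's proofs of nonsolvability.

\subsection{The phase function}
Each face through $0$ has points near $0$ which lie on no other face. Its Levi form at $0$ is therefore nonnegative. Multiplying $r_j$ by $e^{h_j}$, with $h_j$ real linear, adds $2\re(\partial r_j(\xi)\overline{\partial h_j(\xi)})$ to its complex Hessian at $0$. So we may assume that the full complex Hessian of $r_j$ at $0$ is positive semidefinite, and that it is positive definite if the face is strictly pseudoconvex at $0$. This changes neither \eqref{eq-char} nor the class of exhaustions.

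Let $c_j$ be as in \eqref{eq-char} and put $\mu_j=\re c_j$. The $\mu_j$ are not all zero, because the $dr_j(0)$ are independent. Set $\rho=\sum\mu_jr_j$, and let
\[
g(z)=2\sum_a\partial_a\rho(0)z_a+\sum_{a,b}\partial_a\partial_b\rho(0)z_az_b
\]
be its Levi polynomial. Then $\rho=\re g+\mathcal L+O(\abs z^3)$, where $\mathcal L\geq0$ is the complex Hessian form of $\rho$ at $0$. Hence, on $\Ob$ near $0$,
\begin{equation}\label{eq-reg}
\re g\leq-c\,d-\mathcal L+C\abs z^3.
\end{equation}
If $\xi$ is tangent to $\Sigma$ at $0$, the numbers $\partial r_j(\xi)$ are purely imaginary. The imaginary part of \eqref{eq-char} then gives $dg(\xi)=2\sum\mu_j\partial r_j(\xi)=0$. Thus $g|_\Sigma$ has a critical point at $0$, and
\begin{equation}\label{eq-taylor}
g=\sum_{j=1}^m\beta_jr_j+Q(x)+O(\abs r^2+\abs r\abs x+\abs x^3),\qquad\re\beta_j=\mu_j.
\end{equation}
Here $Q$ is a complex quadratic form on $\rl^D$, and $\re Q\leq0$ by \eqref{eq-reg}. If the faces are strictly pseudoconvex at $0$, then $\mathcal L$ and $-\re Q$ are positive definite.

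Integrals over the corner are related to integrals over the domain as follows. Let $b(x)$ be smooth and put
\[
\Omega_b=\{r_j<b(x),\ j\leq m\}\cap U,\qquad\Sigma_b=\{r_j=b(x),\ j\leq m\}\cap U.
\]
If $G$ is holomorphic near the closure of $\Omega_b$ in $U$, and $\phi\in\Cc_c^\infty(U)$, then
\begin{equation}\label{eq-corner}
\int_{\Sigma_b}G\phi\,dx=\int_{\Omega_b}V_1\cdots V_m(G\phi)\,dr\,dx=\sum_{\abs\alpha\leq m}\int_{\Omega_b}(\partial^\alpha G)\,\phi_\alpha\,dV.
\end{equation}
Each $\phi_\alpha$ is obtained from $\phi$ by a differential operator of order at most $m$ which depends on neither $b$ nor $G$.

\subsection{Holomorphic functions with a given phase}
We use H\"ormander's theorem \cite[Theorem 4.4.2]{hormander} in the following form. If $-\log w$ is plurisubharmonic on $\Omega$, and $\omega$ is a $\dbar$-closed $(0,1)$-form with $\int_\Omega\abs\omega^2w<\infty$, then $\dbar u=\omega$ has a solution with $\int_\Omega\abs u^2w\leq C\int_\Omega\abs\omega^2w$. The constant $C$ depends only on $\Omega$.

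\begin{lem}\label{lem-peak}
Let $k\geq n$. For all large $\lambda$ there is a holomorphic function $f_\lambda$ on $\Omega$ such that
\begin{align}
\abs{f_\lambda}&\leq C_k\lambda^{11n}(\lambda d)^{-k}&&\text{on }\Omega,\label{eq-glob}\\
\abs{f_\lambda-e^{\lambda g}}&\leq C_k\lambda^{-n}(\lambda d)^{-k}&&\text{on }\Omega\cap\{\abs z\leq\lambda^{-2/5}\}.\label{eq-loc}
\end{align}
\end{lem}

\begin{proof}
Put $R=\lambda^{-1/3}$. Let $\chi$ be a cutoff function equal to $1$ for $\abs z\leq R$, supported in $\abs z\leq2R$, with $\abs{d\chi}\leq C/R$. On $\Omega\cap\supp\chi$ we have $\abs{e^{\lambda g}}\leq Ce^{-c\lambda d}$ by \eqref{eq-reg}. Take
\[
w=(\lambda d)^{2(k-n)}(\abs z/R)^{-60n}.
\]
Since $\Omega$ is pseudoconvex, $-\log w$ is plurisubharmonic. We can therefore solve $\dbar u=e^{\lambda g}\dbar\chi$ with $\int_\Omega\abs u^2w\leq C_kR^{2n-2}\leq C_k$. Let $f_\lambda=\chi e^{\lambda g}-u$. As $\Omega$ is bounded,
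\[
\int_\Omega\abs{f_\lambda}^2(\lambda d)^{2(k-n)}\leq C_kR^{-60n}=C_k\lambda^{20n}.
\]
The sub-mean value inequality on the ball $B(z,d(z)/2)$ gives \eqref{eq-glob}.

If $\abs z\leq\lambda^{-2/5}$, this ball lies within distance $2\lambda^{-2/5}$ of $0$, because $d(z)\leq\abs z$. There $u=e^{\lambda g}-f_\lambda$ is holomorphic, so
\[
\abs{u(z)}\leq C_kd^{-n}(\lambda d)^{n-k}(\lambda^{-2/5}/R)^{30n}=C_k\lambda^{-n}(\lambda d)^{-k}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-nec}}
Sufficiency is contained in Theorem~\ref{thm-exist}. Suppose that $0$ is characteristic and that every $f\in\Aa^{-\infty}(\Omega)$ has a boundary current. Let $\lambda$ run through the positive integers, put $\eta=\lambda^{-1/(10n)}$, and consider the exhaustion
\[
\Omega^\lambda=\{r_j+\lambda^{-1}+\eta\abs x^2<0,\ j=1,\dots,N\}.
\]
For large $\lambda$ we have $\Omega^\lambda\cap U=\Omega_b$ with $b=-\lambda^{-1}-\eta\abs x^2$. Fix $\phi\in\Cc_c^\infty(U)$ equal to $1$ near $0$, and set
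\[
\Lambda_\lambda(f)=\int_{\Sigma_b}f\phi\,dx.
\]
Taking a Cauchy transform in $z_1$ and cutting off, we can write $\phi_\alpha\,dV=\dbar\psi_\alpha$ near $\Ob$, with $\psi_\alpha\in\Dd^{n,n-1}(\cx^n)$ independent of $\lambda$. By \eqref{eq-corner} and Stokes' theorem,
\[
\Lambda_\lambda(f)=\sum_\alpha\int_{\partial\Omega^\lambda}(\partial^\alpha f)\,\psi_\alpha.
\]
This converges for each $f\in\Aa^{-\infty}(\Omega)$. Let $k=120n$. By the uniform boundedness principle, $\abs{\Lambda_\lambda(f)}\leq C\norm f_{-k}$ on $\Aa^{-k}(\Omega)$. The functions of Lemma~\ref{lem-peak} then satisfy
\begin{equation}\label{eq-small}
\abs{\Lambda_\lambda(f_\lambda)}\leq C\lambda^{11n-k}.
\end{equation}

We now compute this quantity directly. On $\Sigma_b$ we have $\lambda d\geq c\,(1+\lambda\eta\abs x^2)$. Choose $c_1>0$ so that $\abs z\leq\lambda^{-2/5}$ on the part of $\Sigma_b$ where $\abs x\leq c_1\lambda^{-2/5}$. On the rest of $\Sigma_b$ we have $\lambda d\geq c\lambda^{1/10}$, so \eqref{eq-glob} gives $f_\lambda=O(\lambda^{-n})$ there. Together with \eqref{eq-loc}, this shows that
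\[
\Lambda_\lambda(f_\lambda)=\int_{\Sigma_b\cap\{\abs x\leq c_1\lambda^{-2/5}\}}e^{\lambda g}\,dx+O(\lambda^{-n}).
\]
Put $\beta=\sum\beta_j$, so that $\re\beta>0$. By \eqref{eq-taylor}, in the region of integration
\[
e^{\lambda g}=e^{-\beta}e^{\lambda(Q(x)-\eta\beta\abs x^2)}\bigl(1+O(\lambda^{-1}+\abs x+\lambda\abs x^3)\bigr).
\]
The second factor has modulus at most $e^{-c\lambda\eta\abs x^2}$. Hence the $O$-term contributes at most
\[
C\lambda^{-D/2}\lambda^{-1/2}\eta^{-(D+3)/2}=o(\lambda^{-D/2}),
\]
since $D+3\leq3n$. Extending the integral of the main term to $\rl^D$ causes an error smaller than any power of $\lambda^{-1}$. Finally, identifying $Q$ with its symmetric matrix,
\[
\abs{\int_{\rl^D}e^{\lambda(Q(x)-\eta\beta\abs x^2)}dx}=\Bigl(\frac\pi\lambda\Bigr)^{D/2}\abs{\det(\eta\beta I-Q)}^{-1/2}\geq c\lambda^{-D/2},
\]
because the determinant is bounded. As $D/2<n$, we conclude that $\abs{\Lambda_\lambda(f_\lambda)}\geq c\lambda^{-D/2}$ for large $\lambda$. This contradicts \eqref{eq-small}.\qed

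\subsection{Proof of Theorem~\ref{thm-trans}}
In both parts we suppose that the integrals in question are all bounded, and we take $\e=1/\lambda$. We use \eqref{eq-corner} with $b=0$ and $G=(f_\lambda)_\e$, for suitable functions $f_\lambda$. Note that $d(z-\e v)\geq c/\lambda$ on $\Ob\cap U$. By \eqref{eq-taylor}, at the point $z\in\Sigma$ with $x=y/\sqrt\lambda$,
\begin{equation}\label{eq-scale}
\lambda g(z-\e v)\longrightarrow Q(y)-dg_0(v),
\end{equation}
uniformly for bounded $y$.

(a) By \eqref{eq-reg}, $\re g\leq-c\,(d+\abs z^2)$ on $\Ob$ near $0$. Let $\chi$ be a fixed cutoff function, equal to $1$ near $0$ and supported in a ball where this holds. Solve $\dbar u=e^{\lambda g}\dbar\chi$ with $\norm u_{L^2(\Omega)}\leq Ce^{-c\lambda}$. Then $\abs u\leq Ce^{-c\lambda}d^{-n}$, by the sub-mean value inequality for the holomorphic function $f_\lambda=\chi e^{\lambda g}-u$ away from $0$, and for $u$ itself near $0$. It follows that $\norm{f_\lambda}_{-k}=O(\lambda^{-k})$ for each $k\geq n$. It also follows that $G$ and its derivatives are exponentially small on $\Ob\cap U$ outside any fixed neighborhood of $0$.

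Fix $\phi\in\Cc_c^\infty(U)$ equal to $1$ near $0$, and choose $\psi_\alpha\in\Dd^{n,n-1}(U)$ with $\dbar\psi_\alpha=\phi_\alpha\,dV$ near $0$. By \eqref{eq-corner},
\[
\int_\Sigma G\phi\,dx=\sum_\alpha\int_{\partial\Omega}(\partial^\alpha f_\lambda)_\e\,\psi_\alpha+O(e^{-c\lambda}).
\]
By uniform boundedness on $\Aa^{-k-m}(\Omega)$, the right side is $O(\lambda^{-k})$ for every $k\geq n$. On the other hand, $\abs G\leq Ce^{-c\lambda\abs x^2}+Ce^{-c\lambda}$ on $\Sigma$. So \eqref{eq-scale} and dominated convergence give
\[
\lambda^{D/2}\int_\Sigma G\phi\,dx\longrightarrow e^{-dg_0(v)}\int_{\rl^D}e^{Q(y)}\,dy\neq0,
\]
a contradiction.

(b) Put $M=2k-29n$, and fix $\chi\in\Cc_c^\infty(U)$ equal to $1$ near $0$. Uniform boundedness gives
\begin{equation}\label{eq-bilin}
\abs{\int_\Omega f_\e\,\dbar\psi}\leq C\norm f_{-k}\norm\psi_{\Cc^M}
\end{equation}
for $f\in\Aa^{-k}(\Omega)$ and $\psi$ supported in $\supp\chi$. Take $f_\lambda$ from Lemma~\ref{lem-peak}, with $k-m$ in place of $k$. For $\abs\alpha\leq m$ we have
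\[
\norm{\partial^\alpha f_\lambda}_{-k}\leq C\lambda^{11n+m-k},\qquad\abs{\partial^\alpha G}\leq C\lambda^{11n+m}\quad\text{on }\Ob\cap U.
\]
Let $t=\lambda^{-1/2}$ and $\phi=\phi^0(r/t,x/t)$, where $\phi^0$ is a fixed test function such that $\int\phi^0(0,y)e^{Q(y)}dy\neq0$. By \eqref{eq-loc} and \eqref{eq-scale},
\[
\abs{\int_\Sigma G\phi\,dx}\geq ct^D.
\]

The functions $\phi_\alpha$ in \eqref{eq-corner} are supported in $\abs z\leq Ct$ and satisfy $\norm{\phi_\alpha}_{\Cc^j}\leq C_jt^{-m-j}$. We may alter them outside $\Ob$. If $B$ is a small ball centered at $v$, then $tB$ misses $\Ob$ for small $t$. Fix an integer $L$. By subtracting rescalings of fixed test functions supported in $B$, we can make all moments of $\phi_\alpha$ of degree less than $L$ vanish, while keeping the same bounds.

Let $\Gamma$ be the fundamental solution of the Laplacian. By Taylor's formula, $\Gamma*\phi_\alpha$ and its gradient are then $O(t^{L-m})$ on $\supp d\chi$. Hence
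\[
\Delta\bigl(\chi\,(\Gamma*\phi_\alpha)\bigr)=\phi_\alpha+O(t^{L-m}).
\]
The left side, multiplied by $dV$, equals $\dbar\psi_\alpha$ for a form $\psi_\alpha$ whose coefficients are constant multiples of first derivatives of $\chi\,(\Gamma*\phi_\alpha)$. Since $\Gamma$ and its gradient are locally integrable, $\norm{\psi_\alpha}_{\Cc^M}\leq Ct^{-m-M}$. Now \eqref{eq-corner} and \eqref{eq-bilin} give
\[
ct^D\leq C\lambda^{11n+m-k}\,t^{-m-M}+C\lambda^{11n+m}\,t^{L-m}.
\]
If $L$ is large, the last term is $o(t^D)$. Comparing the remaining powers of $\lambda$, we obtain $M\geq2k-22n-3m-D\geq2k-28n$, a contradiction.\qed

\section{Examples}\label{sec-ex}

\subsection{Genericity is not necessary}
Let $\Omega\subset\cx^2$ be the intersection of the three ellipsoids with defining functions
\[
r_0=4\abs{z_1}^2+\abs{z_2}^2-4,\qquad r_\pm=\abs{z_1}^2+\abs{z_2}^2\pm\re z_1-3.
\]
On $\Ob\cap\{z_2=0\}$ we have $\abs{z_1}\leq1$, so $r_\pm\leq-1$. Thus $z_2\neq0$ wherever two faces meet. The three functions have the same derivative $\overline{z_2}$ with respect to $z_2$. Their differences
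\[
r_+-r_-=2\re z_1,\qquad r_0-r_\pm=3\abs{z_1}^2\mp\re z_1-1
\]
depend only on $z_1$. They are defining functions of a line and two circles, which meet transversally at $z_1=\pm i/\sqrt3$. It follows that $\Omega$ is piecewise smooth.

All three faces meet along the circles $\{z_1=\pm i/\sqrt3,\ \abs{z_2}^2=8/3\}$. These points are not generic, since $n=2$. However, at a point where two or more faces meet, the $dz_2$-component of \eqref{eq-char} gives $\sum c_j=0$. Then all $\re c_j$ vanish, and so do all $c_j$. The corners are therefore noncharacteristic. By Theorem~\ref{thm-exist}, every $f\in\Aa^{-\infty}(\Omega)$ has a boundary current in both senses \eqref{eq-trans} and \eqref{eq-exh}. So the statement announced in \cite{CS2} does not hold, even for domains with strictly convex faces.

\subsection{The principal value condition is needed}
\begin{prop}
Let $n=2$ and let $\Omega$ have noncharacteristic corners. Then $\PP=\XX$ if and only if $\Omega$ has generic corners.
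\end{prop}

\begin{proof}
For generic corners, compare Theorems~\ref{thm-generic} and~\ref{thm-range}. Let $p$ be non-generic. Any two of the forms $\partial r_j(p)$, $j\in S(p)$, are independent, since $p$ is noncharacteristic. So $m\geq3$. By Lemma~\ref{lem-gordan}, $\Sigma$ has a nonzero tangent vector, so $m=3$ and $D=1$. Let $\delta_p$ be the Dirac mass at $p$, and put
\[
\gamma=\dbar\delta_p=\sum_{j=1}^3(V_j\delta_p)\,\dbar r_j+\frac{\partial\delta_p}{\partial x}\,\dbar x.
\]
Near $p$, the form $\dbar r_j$ is a smooth combination of the two forms $\dbar r_i$ with $i\neq j$, and $r_iV_j\delta_p=0$ for these $i$. Likewise, $\dbar x$ is a combination of the $\dbar r_i$, and every $r_i$ annihilates $\partial\delta_p/\partial x$. Hence $\gamma$ has the form \eqref{eq-face}, and $\gamma\in\XX$ by Lemma~\ref{lem-wein}. But $\theta_\delta\gamma=0$ for all $\delta$, while $\gamma\neq0$.
\end{proof}

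\subsection{Pseudoconvexity is needed in Theorem~\ref{thm-nec}}
Remove the two closed balls of radius $2$ centered at $(\pm1,0)$ from the ball of radius $4$ centered at the origin of $\cx^2$. The remaining domain is piecewise smooth, and its boundary point $(i\sqrt3,0)$ is characteristic. By Hartogs' theorem, every holomorphic function on it extends across the removed balls. The rest of the boundary is smooth, so every function of polynomial growth has a boundary current.

\begin{thebibliography}{BER99}

\bibitem[Bar95]{barrett}
D.~E. Barrett.
\newblock Duality between $A^\infty$ and $A^{-\infty}$ on domains with nondegenerate corners.
\newblock In {\em Multivariable operator theory}, Contemp. Math. 185, pages 77--87. Amer. Math. Soc., 1995.

\bibitem[BER99]{BER}
M.~S. Baouendi, P.~Ebenfelt, and L.~P. Rothschild.
\newblock {\em Real submanifolds in complex space and their mappings}.
\newblock Princeton University Press, 1999.

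\bibitem[CS15a]{CS1}
D.~Chakrabarti and R.~Shafikov.
\newblock Distributional boundary values of holomorphic functions on product domains.
\newblock arXiv:1505.01230.

\bibitem[CS15b]{CS2}
D.~Chakrabarti and R.~Shafikov.
\newblock Distributional boundary values: some new perspectives.
\newblock arXiv:1511.01374.

\bibitem[HMS11]{HMS}
A.-K. Herbig, J.~D. McNeal, and E.~J. Straube.
\newblock Duality of holomorphic function spaces and smoothing properties of the Bergman projection.
\newblock arXiv:1110.1533.

\bibitem[H\"or90]{hormander}
L.~H\"ormander.
\newblock {\em An introduction to complex analysis in several variables}.
\newblock Third edition, North-Holland, 1990.

\bibitem[Mal57]{malgrange}
B.~Malgrange.
\newblock Faisceaux sur des vari\'et\'es analytiques r\'eelles.
\newblock {\em Bull. Soc. Math. France}, 85:231--237, 1957.

\bibitem[Mor93]{morimoto}
M.~Morimoto.
\newblock {\em An introduction to Sato's hyperfunctions}.
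\newblock Transl. Math. Monogr. 129, Amer. Math. Soc., 1993.

\bibitem[Ser55]{serre}
J.-P. Serre.
\newblock Un th\'eor\`eme de dualit\'e.
\newblock {\em Comment. Math. Helv.}, 29:9--26, 1955.

\bibitem[Str84]{straube}
E.~J. Straube.
\newblock Harmonic and analytic functions admitting a distribution boundary value.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 11:559--591, 1984.

\bibitem[Wei69]{weinstock}
B.~M. Weinstock.
\newblock Continuous boundary values of analytic functions of several complex variables.
\newblock {\em Proc. Amer. Math. Soc.}, 21:463--466, 1969.

\end{thebibliography}
\end{document}
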